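\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Collapse of a three-dimensional partially directed polymer]
{First-order collapse and a sheet phase for a three-dimensional partially directed polymer}
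\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional partially directed polymer of den Hollander and
P\'etr\'elis. It has $L$ monomers arranged in parallel layers, and it receives a reward $\beta$
for each self-touching inside a layer and a reward $\alpha$ for each self-touching between
layers. The polymer collapses at a critical curve $\beta=\beta_c(\alpha)$, and the order of
this transition was known only for small $\alpha$. We prove that \emph{for every} $\alpha\ge0$
the transition is of \emph{first order}: the derivative of the free energy jumps. There are two
different mechanisms. For small $\alpha$ the extended polymer is a \emph{filament}, with a
number of layers of order $L$. For $\alpha\ge3$ it is a \emph{sheet} of bounded mean thickness,
whose two sides have length $\sqrt L$ up to logarithmic factors. For $\alpha\ge3$ the critical
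polymer also has $o(L)$ layers, contrary to what was expected. The main step is a pinning
argument, which shows that the two faces of the sheet are bound together at all temperatures.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{s:intro}

\subsection{Motivation}
\label{ss:motivation}

A polymer in a poor solvent collapses when the attraction between its monomers is strong
enough. In \emph{two dimensions} this phenomenon is well understood for the partially directed
model of Zwanzig and Lauritzen~\cite{ZL}. There the transition is continuous, and the excess
free energy vanishes with exponent $\tfrac32$. See Nguyen and P\'etr\'elis~\cite{NP} and
Carmona, Nguyen and P\'etr\'elis~\cite{CNP}.

A version in \emph{three dimensions} was recently introduced by den Hollander and
P\'etr\'elis~\cite{dHP}. They prove that there is a critical curve, and that the transition is
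of first order when the attraction $\alpha$ between layers is small enough. For the remaining
values of $\alpha$, which include all $\alpha$ larger than about $2.5$, they leave the order of
the transition open, and they expect it to be first order \cite[Section~5, item~4]{dHP}. In
the present paper we settle this question.

The model is defined in Section~\ref{ss:model} and its free energy in Section~\ref{ss:fe}.
Section~\ref{ss:film} introduces the pressure of an infinite film, which organises the phase
diagram. Section~\ref{ss:thms} contains three theorems, Section~\ref{ss:disc} compares them
with earlier work, and Section~\ref{ss:open} gives open problems and the plan of the proofs.

\subsection{The model}
\label{ss:model}

A \emph{pattern} of \emph{extension} $N=N(\ell)\in\N$ is a sequence of \emph{stretches}
$\ell=(\ell_1,\dots,\ell_N)\in\Omega_N:=\Z^N$. Put $\Omega:=\bigcup_{N\in\N}\Omega_N$. The
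\emph{heights} of $\ell$ are $y_0:=0$ and $y_i:=\ell_1+\dots+\ell_i$. Its $i$-th \emph{column}
$I_i$ is the integer interval with endpoints $y_{i-1}$ and $y_i$, and it occupies the set
$S(\ell):=\bigcup_{i=1}^N\{i\}\times I_i$. The reversed pattern is
$\tilde\ell:=(-\ell_N,\dots,-\ell_1)$. With the convention $\ell_0=\ell_{N+1}=0$, set
\begin{equation}
|\ell|:=\sum_{i=1}^N(1+|\ell_i|),\qquad
U(\ell):=N+\tfrac12\sum_{i=0}^N|\ell_i+\ell_{i+1}|,\qquad
D(\ell,\ell'):=|S(\ell)\triangle S(\ell')|.
\end{equation}
Thus $|\ell|$ is the area of $S(\ell)$, and $U(\ell)+1$ is half its perimeter. Both are
invariant under reversal. The sequence $((-1)^i\ell_i)_{i=0}^{N+1}$ starts and ends at $0$ and
has total variation $2(U-N)$. Hence $|\ell_i|\le U-N$ for all $i$, and
\begin{equation}
\label{eq:sizes}
N(\ell)\le U(\ell)\le|\ell|\le U(\ell)^2 .
\end{equation}

A \emph{configuration} of length $L$ is a sequence of patterns $(\ell^1,\dots,\ell^r)$,
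$r\in\N$, called \emph{layers}, with $\sum_j|\ell^j|=L$. It encodes a self-avoiding path in
$\Z^3$. In layer $j$ the path runs through the stretches of $\ell^j$ parallel to $e_3$,
separated by single steps $(-1)^{j-1}e_2$, and then it takes one step $e_1$. For
$(\alpha,\beta)\in[0,\infty)^2$ the Hamiltonian is
\begin{equation}
\label{eq:ham}
\cH:=\beta\sum_{j=1}^r\big(|\ell^j|-U(\ell^j)\big)
+\alpha\sum_{j=1}^{r-1}\big(|S(\tilde\ell^j)\cap S(\ell^{j+1})|-1\big).
\end{equation}
The two sums count the self-touchings inside and between the layers \cite[Section~2]{dHP}.
All their terms are non-negative. We give a configuration the weight
\begin{equation}
\label{eq:W}
\begin{aligned}
W&:=\ee^{\cH-(\alpha+\beta)L}\\
&\phantom{:}=\exp\Big(-\alpha(r-1)-\tfrac\alpha2\big(|\ell^1|+|\ell^r|\big)
-\beta\sum_{j=1}^rU(\ell^j)-\tfrac\alpha2\sum_{j=1}^{r-1}D(\tilde\ell^j,\ell^{j+1})\Big).
\end{aligned}
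\end{equation}
Let $Z_L$ be the total weight of the configurations of length $L$, and let $\bP_L:=W/Z_L$ be
the \emph{polymer measure}. We write $R_1:=r$ for the number of layers, $R_2$ for the number of
distinct $e_2$-coordinates of the monomers, and $M:=\sum_jN(\ell^j)$ for the number of
stretches. The ratio $L/M$ is the mean thickness of the polymer in direction $e_3$.

\subsection{The excess free energy}
\label{ss:fe}

The Hamiltonian is super-additive under concatenation, so $Z_{L+L'}\ge Z_LZ_{L'}$. Hence the
\emph{excess free energy}
\begin{equation}
\label{eq:F}
F(\alpha,\beta):=\lim_{L\to\infty}\frac1L\log Z_L=\sup_{L\in\N}\frac1L\log Z_L
\end{equation}
exists. We use the following facts from \cite[Remark~3.4 and Theorem~4.2]{dHP}. The function
$F$ is finite, non-negative, convex and continuous on $[0,\infty)^2$. For every $\alpha\ge0$
there is a $\beta_c(\alpha)\in(0,\infty)$ such that the \emph{extended phase} is
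\begin{equation}
\cE:=\{(\alpha,\beta)\colon F(\alpha,\beta)>0\}=\{(\alpha,\beta)\colon\beta<\beta_c(\alpha)\}.
\end{equation}
Its complement is the \emph{collapsed phase}.

\subsection{The film pressure}
\label{ss:film}

Let $\gamma\ge0$ be a penalty per monomer, with $\beta+\gamma>0$. Define
\begin{equation}
\label{eq:K}
w(\ell):=\ee^{-\beta U(\ell)-\gamma|\ell|},\qquad
K(\ell,\ell'):=\sqrt{w(\ell)w(\ell')}\;\ee^{-\frac\alpha2D(\ell,\ell')} .
\end{equation}
For $A\subset\Omega$, let $\|A\|\in[0,\infty]$ be the operator norm on $L^2(A)$, with counting
measure, of the restriction of $K$ to $A\times A$. Let
$\Omega_{N,z}:=\{\ell\in\Omega_N\colon y_N=z\}$, and call the elements of $B_N:=\Omega_{N,0}$
\emph{bridges}. The \emph{film pressure} is
\begin{equation}
\label{eq:p}
p(\alpha,\beta,\gamma):=\lim_{N\to\infty}\frac1N\log\|B_N\| .
\end{equation}
It is the free energy per stretch of a stack of infinitely many, infinitely wide layers. It is
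strictly decreasing in $\gamma$, because $|\ell|\ge N(\ell)$. In Section~\ref{s:norms} we show
that the limit exists and that $p(\alpha,\beta,F(\alpha,\beta))\le0$. Thus $\cE$ splits into
\begin{equation}
\begin{aligned}
\cF&:=\{(\alpha,\beta)\in\cE\colon p(\alpha,\beta,F(\alpha,\beta))<0\},\\
\cS&:=\{(\alpha,\beta)\in\cE\colon p(\alpha,\beta,F(\alpha,\beta))=0\},
\end{aligned}
\end{equation}
which we call the \emph{filament phase} and the \emph{sheet phase}.

\subsection{Main theorems}
\label{ss:thms}

The first theorem identifies the order of the transition along the whole critical curve.

\begin{theorem}
\label{thm:order}
{\rm\bf [First-order collapse]} For every $\alpha\ge0$,
\begin{equation}
\lim_{\varepsilon\downarrow0}\frac{F(\alpha,\beta_c(\alpha)-\varepsilon)}{\varepsilon}\in(0,1].
\end{equation}
\end{theorem}

The next two theorems describe the phases from which the collapse takes place.

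\begin{theorem}
\label{thm:filament}
{\rm\bf [Filament phase]} The set $\cF$ is relatively open in $[0,\infty)^2$ and contains
$\cE\cap\{\alpha\le\frac1{20}\}$. The function $F$ is real-analytic on $\cF$. For every
$(\alpha,\beta)\in\cF$ there is a $\kappa\in(0,1]$ such that $R_1/L\to\kappa$ in
$\bP_L$-probability.
\end{theorem}

\begin{theorem}
\label{thm:sheet}
{\rm\bf [Sheet phase]} Suppose that $\alpha\ge3$ and $0\le\beta\le\beta_c(\alpha)$. Then
$p(\alpha,\beta,F(\alpha,\beta))=0$, and there is a $C<\infty$ such that
\begin{equation}
\label{eq:sheetup}
\lim_{L\to\infty}\bP_L\big(\max\{R_1,R_2\}\le C\sqrt L\log L\big)=1 .
\end{equation}
If $\beta<\beta_c(\alpha)$, then also
\begin{equation}
\label{eq:sheetlow}
\lim_{L\to\infty}\bP_L\Big(\min\{R_1,R_2\}\ge\frac{\sqrt L}{C\log L},\ \ \frac LM\le C\Big)=1 .
\end{equation}
\end{theorem}

\subsection{Discussion}
\label{ss:disc}

Four remarks put these theorems in context.

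\medskip\noindent
{\bf 1.} In \cite{dHP} the order of the transition is phrased in terms of the number of layers
per monomer. First order corresponds there to a critical polymer with order $L$ layers, and
higher order to $o(L)$ layers. Theorems~\ref{thm:order} and~\ref{thm:sheet} show that this
geometric notion differs from the thermodynamic one, and they decide the question for both. The
derivative of the free energy jumps for every $\alpha$. But for $\alpha\ge3$ the critical polymer
has only $O(\sqrt L\log L)$ layers, so the expectation fails in its geometric form.

\medskip\noindent
{\bf 2.} For $\alpha\ge3$ the transfer operator between layers has norm at most $\frac49$ at the
critical point (Lemma~\ref{lem:small}). The transition therefore does not come from an
eigenvalue that crosses $1$. It occurs when the film pressure changes sign, and it is of first
order because the film does not swell as this happens. The heights with even and with odd
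index form the two faces of the film. When far apart they are independent solid-on-solid
surfaces. They may cross, and they attract each other on contact. Their binding is thus a
\emph{pinning} problem.

\medskip\noindent
{\bf 3.} Several ideas are borrowed. Pinning of a two-dimensional surface by an arbitrarily
weak attraction goes back to Dunlop, Magnen, Rivasseau and Roche~\cite{DMRR}. The expansion
over sets of pinned sites is used in Deuschel and Velenik~\cite{DV} and Bolthausen and
Velenik~\cite{BV}. These papers treat real-valued fields, so we give a separate proof. The
positivity of $K$ is a form of reflection positivity, see Fr\"ohlich, Israel, Lieb and
Simon~\cite{FILS}. The first step in Section~\ref{ss:thinproof} is in the spirit of the renewal
argument for bridges in Kesten~\cite{Ke}. The transfer matrix between layers and its spectral
analysis come from \cite{dHP}. For small $\alpha$, Theorem~\ref{thm:filament} may overlap with
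the results there. What we add is that the spectral method works whenever $p<0$, together with a
treatment of the case $p=0$.

\medskip\noindent
{\bf 4.} A different splitting of $\cE$ is proposed in \cite[Definition~3.6]{dHP}, along the
curve $\alpha=2F_2(\beta)$, where $F_2$ is the two-dimensional excess free energy. That curve
lies in $\{\alpha\le2\log(1+\sqrt2)\}$, and it is not the boundary between $\cF$ and $\cS$,
because it enters the strip $\{\alpha<\frac1{20}\}$.

\subsection{Open problems and outline}
\label{ss:open}

\begin{itemize}
\item[1.] Locate the boundary between $\cF$ and $\cS$, which lies in
$\{\frac1{20}\le\alpha\le3\}$. Is it a single curve? Is $F$ singular on it?
\item[2.] Remove the logarithms in Theorem~\ref{thm:sheet}. Does \eqref{eq:sheetlow} hold at
$\beta=\beta_c(\alpha)$?
\item[3.] Determine the fluctuations of the sheet in direction $e_3$.
\end{itemize}

\medskip\noindent
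{\bf Outline.} Section~\ref{s:norms} develops a calculus for the norms $\|A\|$.
Section~\ref{s:thin} shows that the film has bounded mean thickness.
Theorems~\ref{thm:order}--\ref{thm:filament} are proved in Section~\ref{s:order} and
Theorem~\ref{thm:sheet} in Section~\ref{s:sheet}. Appendix~\ref{app} contains a lemma on
positive definite weights. The symbols $c,C\in(0,\infty)$ denote constants that depend only on
$\alpha,\beta,\gamma$ and may vary from one occurrence to the next.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Norms of sets of patterns}
\label{s:norms}

Sections~\ref{ss:pos}--\ref{ss:concat} show that $\|A\|$ behaves much like the partition
function of a single layer. Section~\ref{ss:transfer} links it to $Z_L$. Throughout,
$t:=\beta+\gamma>0$ and $p:=p(\alpha,\beta,\gamma)$. We often use that the norm of a matrix with
non-negative entries is non-decreasing in these entries.

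\subsection{Positivity}
\label{ss:pos}

The kernel $\ee^{-\alpha D/2}$ is the product over $x\in\Z^2$ of the positive semi-definite
kernels $\exp(-\frac\alpha2|\ind_{S(\ell)}(x)-\ind_{S(\ell')}(x)|)$. Hence
$K(\ell,\ell')=\langle\xi_\ell,\xi_{\ell'}\rangle$ for some vectors $\xi_\ell$ in a real Hilbert
space, and $\|A\|=\sup_{\|\xi\|=1}\sum_{\ell\in A}\langle\xi,\xi_\ell\rangle^2$. With
$w(A):=\sum_{\ell\in A}w(\ell)$, it follows that
\begin{equation}
\label{eq:sub}
\Big\|\bigcup_iA_i\Big\|\le\sum_i\|A_i\|,\qquad \|A\|\le w(A),\qquad
\|\ind_AK\ind_{A'}\|\le\sqrt{\|A\|\,\|A'\|}.
\end{equation}
Changing variables to $(\ell_i+\ell_{i+1})_{i=0}^{N-1}$, we also get, for $s>0$,
\begin{equation}
\label{eq:Gamma}
\sum_{\ell\in\Omega_N}\ee^{-sU(\ell)}\le\Gamma_s^N,\qquad\Gamma_s:=\ee^{-s}\coth(s/4).
\end{equation}

\subsection{Concatenation}
\label{ss:concat}

Let $\ell\circ\ell'$ be the pattern that consists of the stretches of $\ell\in\Omega_N$ followed
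by those of $\ell'$. Then $|\ell\circ\ell'|=|\ell|+|\ell'|$ and
\begin{equation}
\label{eq:Uconcat}
U(\ell)+U(\ell')-U(\ell\circ\ell')=\tfrac12\big(|\ell_N|+|\ell'_1|-|\ell_N+\ell'_1|\big)
\in\big[0,|\ell_N|\big].
\end{equation}
If $A\subset\Omega_{N,z}$ and $A'\subset\Omega_{N',z'}$, then on $A\circ A'$ the distance $D$ is
the sum of the distances of the two factors. Comparing $K$ with a tensor product, we obtain
\begin{equation}
\label{eq:concat}
\|A\|\,\|A'\|\le\|A\circ A'\|\le\ee^{\beta h}\|A\|\,\|A'\|,
\end{equation}
where the upper bound requires that $|\ell_N|\le h$ for all $\ell\in A$.

In particular, $\|B_N\|$ is super-multiplicative. So the limit in \eqref{eq:p} exists and equals
the supremum over $N$. Since $\|B_1\|=\ee^{-t}$ and $w\le\ee^{-tU}$, we have
\begin{equation}
\label{eq:pbounds}
-t\le p\le\log\Gamma_t .
\end{equation}
The symmetry $\ell\mapsto-\ell$ gives
$\|\Omega_{N,z}\|^2=\|\Omega_{N,z}\|\,\|\Omega_{N,-z}\|\le\|B_{2N}\|$, and so
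\begin{equation}
\label{eq:Omz}
\|\Omega_{N,z}\|\le\ee^{pN}.
\end{equation}

Define the \emph{mass} of $A\subset\Omega$ by
\begin{equation}
\label{eq:mass}
\fm(A):=\sum_{N\in\N}\sum_{z\in\Z}\ee^{-pN}\|A\cap\Omega_{N,z}\| .
\end{equation}
By \eqref{eq:sub} the mass is monotone and countably sub-additive. By \eqref{eq:concat},
\begin{equation}
\label{eq:massconcat}
\fm(A\circ A')\le\ee^{\beta h}\,\fm(A)\,\fm(A')
\end{equation}
whenever the last stretch of every pattern in $A$ has modulus at most $h$. We let $\Omega_0$
consist of the empty pattern, and put $\fm(\Omega_0):=1$.

By \eqref{eq:Gamma}, $w(\Omega_N\cap\{U\ge u\})\le\ee^{-tu/2}\Gamma_{t/2}^N$. Hence there is a
constant $C_0$ such that
\begin{equation}
\label{eq:tail}
\fm(\Omega_N\cap\{U\ge u\})\le\ee^{-tu/4}\qquad\forall\,u\ge C_0N .
\end{equation}
Since $y_{i+1}-y_{i-1}=\ell_i+\ell_{i+1}$, we have $|y_N|\le2U$. So $y_N$ takes at most $CN$
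values on $\Omega_N\cap\{U\le C_0N\}$. Together with \eqref{eq:Omz} and \eqref{eq:tail}, this gives
\begin{equation}
\label{eq:massN}
\fm(\Omega_N)\le C(1+N)\qquad\forall\,N\ge0 .
\end{equation}

\subsection{The transfer operator}
\label{ss:transfer}

Put $(J\varphi)(\ell):=\varphi(\tilde\ell)$, $T:=\ee^{-\alpha}JK$ and
$v(\ell):=\sqrt{w(\ell)}\,\ee^{-\alpha|\ell|/2}$. By \eqref{eq:W}, the sum of
$W\ee^{-\gamma L}$ over all configurations with $r$ layers equals $\langle v,T^{r-1}v\rangle$. Thus
\begin{equation}
\label{eq:gen}
\sum_{L\in\N}Z_L\,\ee^{-\gamma L}=\sum_{r\in\N}\langle v,T^{r-1}v\rangle .
\end{equation}
For $a\ge N$, let $B_N(a):=\{\ell\in B_N\colon|\ell|\le a\}$. This set is finite and non-empty.

\begin{lemma}
\label{lem:stack}
For all $r,N\in\N$ and $a\ge N$,
\begin{equation}
\label{eq:stack}
\sum_{rN\le L\le ra}Z_L\,\ee^{-\gamma L}\ge
\ee^{-(\alpha+t)a}\big(\ee^{-\alpha}\|B_N(a)\|\big)^{r-1}.
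\end{equation}
If $\log\|B_N(a)\|>\alpha$, then
\begin{equation}
\label{eq:Flower}
F(\alpha,\beta)-\gamma\ge a^{-1}\big(\log\|B_N(a)\|-\alpha\big).
\end{equation}
In particular, $p(\alpha,\beta,F(\alpha,\beta))\le0$.
\end{lemma}

\begin{proof}
For a bridge $\ell$, the set $S(\tilde\ell)$ is the mirror image of $S(\ell)$. So the restriction
of $K$ to $B_N(a)$ commutes with $J$, and its positive unit eigenvector $\varphi$, being unique,
satisfies $J\varphi=\varphi$. On $B_N(a)$ we have $v\ge\ee^{-(\alpha+t)a/2}\varphi$. Restricting
all layers to $B_N(a)$, we get \eqref{eq:stack}. Using $Z_L\le\ee^{FL}$ and letting $r\to\infty$,
we get \eqref{eq:Flower}. Finally, if $p(\alpha,\beta,\gamma)>0$, then $\log\|B_N(a)\|>\alpha$
for suitable $N$ and $a$, and hence $F(\alpha,\beta)>\gamma$. The choice
$\gamma=F(\alpha,\beta)$ is admissible, because $F(\alpha,0)>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

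\section{The film is thin}
\label{s:thin}

The following proposition says that the full pressure is attained, up to a polynomial factor,
by bridges of bounded mean thickness. The case $\gamma=0$, where thickness carries no penalty,
is the important one.

\begin{proposition}
\label{prop:thin}
Suppose that $\alpha>0$ and $\beta+\gamma>0$. There is a $C_1<\infty$ such that for every
sufficiently large $n$ there is an $N\in[n,2n]$ with
\begin{equation}
\|B_N(C_1N)\|\ge c\,N^{-2}\,\ee^{pN}.
\end{equation}
\end{proposition}

In Section~\ref{ss:pin} we show that two independent faces have pressure strictly below $p$. In
Section~\ref{ss:bubbles} we deduce that large thick pieces of a layer have small mass. In
Section~\ref{ss:thinproof} we complete the proof.

\subsection{Pinning of the two faces}
\label{ss:pin}

Here $\alpha,\beta>0$ and $\gamma=0$. For $\ell,\ell'\in\Omega_n$, set
\begin{equation}
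\begin{aligned}
w^\circ(\ell)&:=\exp\Big(-\beta n-\tfrac\beta2\sum_{i=1}^{n-1}|y_{i+1}-y_{i-1}|\Big)
=w(\ell)\,\ee^{\beta(|\ell_1|+|\ell_n|)/2},\\
\hat D(\ell,\ell')&:=\sum_{i=1}^n\big(|y_{i-1}-y'_{i-1}|+|y_i-y'_i|\big).
\end{aligned}
\end{equation}
Moving an endpoint of an interval by one changes at most one site. Therefore
\begin{equation}
\label{eq:column}
|I_i\triangle I'_i|\le|y_{i-1}-y'_{i-1}|+|y_i-y'_i| ,
\end{equation}
with equality when $I_i\cap I_i'\ne\emptyset$ and $\ell_i\ell_i'>0$. For $n\ge4$ and
$\zeta\in\Z^3$, let $\hat K_\zeta$ be the positive semi-definite kernel
$\sqrt{w^\circ(\ell)w^\circ(\ell')}\,\ee^{-\alpha\hat D(\ell,\ell')/2}$ on the set
\begin{equation}
A_\zeta:=\{\ell\in\Omega_n\colon(y_1,y_{n-1},y_n)=\zeta\}.
\end{equation}
In this kernel the even and the odd heights do not interact.

\begin{lemma}
\label{lem:pin}
There is a $\delta_0>0$ such that $\|\hat K_\zeta\|\le\ee^{(p-\delta_0)n}$ for all sufficiently
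large $n$ and all $\zeta\in\Z^3$.
\end{lemma}

\begin{proof}
The proof has three steps.

\medskip\noindent
{\bf 1.} Fix an integer $b\ge3$, to be chosen later, and let $r$ be a multiple of $b$. For integer
heights $y=(y_i^j)$, indexed by $0\le i\le n$ and $j\in\Z/r\Z$, put
\begin{equation}
f(y):=\exp\Big(-\tfrac\beta2\sum_j\sum_{i=1}^{n-1}|y^j_{i+1}-y^j_{i-1}|
-\tfrac\alpha2\sum_j\sum_{i=1}^n\big(|y^{j+1}_{i-1}-y^j_{i-1}|+|y^{j+1}_i-y^j_i|\big)\Big).
\end{equation}
Let $H$ be the subgroup on which $y_i^j=0$ for $i\in\{0,1,n-1,n\}$ and all $j$. Since $\beta>0$,
$f$ is summable on $H$. Let $\bbP$ be the probability measure on $H$ proportional to $f$.

The trace $\Tr\hat K_\zeta^r$ is $\ee^{-\beta nr}$ times the sum of $f$ over a coset of $H$, and
for $\zeta=0$ this coset is $H$. By Lemma~\ref{lem:pd}(a),
\begin{equation}
\label{eq:tr1}
\|\hat K_\zeta\|^r\le\Tr\hat K_\zeta^r\le\Tr\hat K_0^r .
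\end{equation}
We have $A_0\subset B_n$, and $w=w^\circ$ on $A_0$. Writing $K_0$ for the restriction of $K$ to
$A_0$, we get
\begin{equation}
\label{eq:tr2}
\Tr\hat K_0^r\cdot\bbE\Big[\ee^{\frac\alpha2\sum_xg_x}\Big]=\Tr K_0^r\le w(A_0)\,\ee^{pn(r-1)}.
\end{equation}
Here $x=(i,j)$ runs over the plaquettes $\{i-1,i\}\times\{j,j+1\}$, and $g_x\ge0$ is the
difference between the two sides of \eqref{eq:column} for column $i$ of the layers $j$ and $j+1$.

\medskip\noindent
{\bf 2.} Let $E_x^0$ be the event that the four heights on $x$ are equal, and let
\begin{equation}
E_x:=\{y^j_{i-1}=y^j_i=y^{j+1}_{i-1}+2=y^{j+1}_i+2\}.
\end{equation}
On $E_x$ the two columns are distinct singletons, so $g_x=4-2=2$. Hence
\begin{equation}
\ee^{\frac\alpha2\sum_xg_x}\ge\prod_x\big(1+(\ee^\alpha-1)\ind_{E_x}\big).
\end{equation}
Put $q:=\lfloor(n-3)/b\rfloor$ and tile $\{2,\dots,qb+1\}\times\Z/r\Z$ by $Q:=qr/b$ squares of
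side $b$. Number the squares so that consecutive ones are adjacent and the first one meets
$\{i=2\}$. Expand the product, and keep only the terms with exactly one plaquette $x_s$ inside
square $s$, for $1\le s\le Q$, and no other plaquettes. There are $(b-1)^{2Q}$ such terms.

Raising two heights of each $x_s$ by $2$ maps $\bigcap_sE^0_{x_s}$ injectively into
$\bigcap_sE_{x_s}$. It changes $\log f$ by at most $4(\beta+2\alpha)Q$. Therefore
\begin{equation}
\label{eq:expand}
\bbE\Big[\ee^{\frac\alpha2\sum_xg_x}\Big]\ge\big(c\,(b-1)^2\big)^Q
\min_{x_1,\dots,x_Q}\bbP\Big(\bigcap_{s=1}^QE^0_{x_s}\Big).
\end{equation}

\medskip\noindent
{\bf 3.} Call \emph{gradients} the differences $y^j_{i+1}-y^j_{i-1}$ and $y^{j+1}_i-y^j_i$. By
Lemma~\ref{lem:pd}(b), each gradient has mean absolute value at most $C$, uniformly in $n$ and $r$.
Put $V_{(i,j)}:=(-1)^i(y_i^j-y_{i-1}^j)$. Changing $i$ or $j$ by one changes $V$ by a signed sum
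of at most two gradients, and $V_{(1,j)}=0$. With $V_{x_0}:=0$, it follows that
\begin{equation}
\bbE\,|V_{x_s}-V_{x_{s-1}}|\le Cb,\qquad1\le s\le Q .
\end{equation}
The event $\bigcap_sE^0_{x_s}$ says that $3Q$ linear forms vanish. These are the $Q$ differences
$V_{x_s}-V_{x_{s-1}}$ and, for each $x_s=(i,j)$, the two gradients $y^{j+1}_{i-1}-y^j_{i-1}$ and
$y^{j+1}_i-y^j_i$. By Lemma~\ref{lem:pd}(c), its probability is at least $(c/b)^Q$.

The constants do not depend on $b$. So we can fix $b$ so large that the right-hand side of
\eqref{eq:expand} is at least $\ee^Q$. Combining this with \eqref{eq:tr1}--\eqref{eq:tr2} and
letting $r\to\infty$, we get $\|\hat K_\zeta\|\le\ee^{pn-q/b}$. The claim follows with
$\delta_0=1/(2b^2)$.
\end{proof}

\subsection{Bubbles}
\label{ss:bubbles}

Given $h\in\N$, call a stretch \emph{thin} if its modulus is at most $h$. A \emph{bubble} is a
pattern in which no stretch, except possibly the last one, is thin. Let $\Theta$ be the set of
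bubbles. Cutting after every thin stretch decomposes any pattern into bubbles.

\begin{lemma}
\label{lem:bubble}
Suppose that $\alpha>0$ and $\beta+\gamma>0$. There are $h\in\N$ and $\delta>0$ such that
\begin{equation}
\label{eq:bubble}
\fm(\Theta\cap\{U\ge u\})\le C\ee^{-\delta u}\qquad\forall\,u\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $h$ and $\delta_1>0$ such that
\begin{equation}
\label{eq:bubbleN}
\|\Theta\cap\Omega_N\|\le C\ee^{(p-\delta_1)N}\qquad\forall\,N\in\N .
\end{equation}
Indeed, split $\Theta\cap\Omega_N$ according to whether $U\le C_0N$ or not, as in the proof of
\eqref{eq:massN}. This bounds the left-hand side of \eqref{eq:bubble} by
\begin{equation}
\sum_{N\ge u/C_0}CN\ee^{-\delta_1N}+\sum_{N\in\N}\ee^{-t\max\{u,C_0N\}/4},
\end{equation}
which decays exponentially in $u$.

If $\gamma>0$, then $w(\Theta\cap\Omega_N)\le\ee^{-\gamma h(N-1)/2}\,\Gamma_{\gamma/2}^N$, and
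\eqref{eq:bubbleN} holds for large $h$. From now on, $\gamma=0$ and $\beta>0$.

\medskip\noindent
{\bf 1.} Call $\ell\in\Omega_n$ \emph{regular} if $\sum_{i=1}^{n-1}|y_{i+1}-y_{i-1}|\le C_2n$. For
a given $\ell_1$, the irregular patterns have total $w^\circ$-weight at most
$\ee^{-\beta C_2n/4}\coth(\beta/8)^n$. Fix $C_2\in\N$ so that this is at most
$\ee^{(p-\delta_0)n}$ for all $n$, and put $h:=2C_2n$.

In a regular pattern the even heights are within $C_2n$ of $0$, and the odd heights are within
$C_2n$ of $\ell_1$. Suppose that two regular patterns have the same $\ell_1$, with $|\ell_1|>h$.
Then their $i$-th columns intersect and their $i$-th stretches have the same sign, for every $i$.
Hence $D=\hat D$ for this pair.

Partition $\{\ell\in\Omega_n\colon|\ell_1|>h\}$ into \emph{cells} as follows. The regular
patterns in a given $A_\zeta$ form one cell, and each irregular pattern is a cell on its own. On a
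cell $A$ the values $\ell_1$, $\ell_n$ and $y_n$ are constant. Let $\|A\|^\circ$ be the norm
defined with $w^\circ$ in place of $w$. For a given $\ell_1$ there are at most $(2C_2n+1)^2$
regular cells, and each satisfies $\|A\|^\circ\le\|\hat K_\zeta\|$. By Lemma~\ref{lem:pin}, for
every $x\in\Z$,
\begin{equation}
\label{eq:cells}
\sum_{\text{cells }A}\ee^{-\frac\beta2|x+\ell_1(A)|}\,\|A\|^\circ
\le\coth(\beta/4)\big[(2C_2n+1)^2+1\big]\ee^{(p-\delta_0)n}\le\ee^{(p-\delta_0/2)n},
\end{equation}
provided $n$ is large enough. Fix such an $n$. This also fixes $h$.

\medskip\noindent
{\bf 2.} Put $k:=\lfloor(N-1)/n\rfloor$. The set $\Theta\cap\Omega_N$ is covered by the sets
$A_1\circ\dots\circ A_k\circ\{\tau\}$, where the $A_i$ are cells and $\tau\in\Omega_j$, with
$j=N-kn\in[1,n]$. On such a set $K$ is a constant multiple of a tensor product. Its norm is at most
$w^\circ(\tau)\prod_i\|A_i\|^\circ$, times one factor $\ee^{-\beta|x+x'|/2}$ for each of the $k+1$
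pieces. Here $x'$ is the first stretch of the piece and $x$ is the stretch that precedes it, with
$x=0$ for the first piece. The sum over $\tau$ contributes $\Gamma_\beta^j$. Summing next over
$A_k,\dots,A_1$ with the help of \eqref{eq:cells}, and using \eqref{eq:sub}, we get
\eqref{eq:bubbleN} with $\delta_1=\delta_0/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thin}}
\label{ss:thinproof}

Take $h$ and $\delta$ from Lemma~\ref{lem:bubble}.

\medskip\noindent
{\bf 1.} We first show that for every large $n$,
\begin{equation}
\label{eq:masslow}
\max_{n/2\le k<n}\fm(\Omega_k)\ge c .
\end{equation}
Let $\cA'$ be the set of patterns $\ell$ with no thin stretch at the positions
$n,\dots,N(\ell)-1$. Let $\cA\subset\cA'$ consist of those with $N(\ell)\ge n$ and a thin last
stretch. Every pattern is a concatenation of $j\ge0$ elements of $\cA$ and one element of $\cA'$.
Every element of $\cA'$ has the form $\sigma\circ\tau$, where $\tau$ is its last bubble and
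$\sigma\in\Omega_k$, $0\le k<n$, is empty or ends with a thin stretch. By \eqref{eq:massconcat},
\eqref{eq:bubble} and $U\ge N$,
\begin{equation}
\label{eq:mA}
\fm(\cA)\le C\sum_{k=0}^{n-1}\fm(\Omega_k)\,\ee^{-\delta(n-k)} .
\end{equation}

Let $\fm_\eta$ be defined as in \eqref{eq:mass} with $p-\eta$ in place of $p$. It also satisfies
\eqref{eq:massconcat}. The same decomposition gives $\fm_\eta(\cA')<\infty$ for $\eta<\delta$, and so
$\fm_\eta(\cA)\to\fm(\cA)$ as $\eta\downarrow0$. Suppose that $\ee^{\beta h}\fm(\cA)<1$. Then, for
small $\eta>0$,
\begin{equation}
\sum_{N\in\N}\ee^{-(p-\eta)N}\|B_N\|\le\fm_\eta(\Omega)\le
\fm_\eta(\cA')\sum_{j\ge0}\big(\ee^{\beta h}\fm_\eta(\cA)\big)^j<\infty ,
\end{equation}
which contradicts \eqref{eq:p}. Hence $\fm(\cA)\ge\ee^{-\beta h}$. By \eqref{eq:massN}, the sum of
the terms with $k<n/2$ in \eqref{eq:mA} tends to $0$ as $n\to\infty$. This proves
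\eqref{eq:masslow}.

\medskip\noindent
{\bf 2.} We next show that, for a suitable $C_1$,
\begin{equation}
\label{eq:massfat}
\lim_{N\to\infty}\fm\big(\{\ell\in\Omega_N\colon|\ell|>C_1N\}\big)=0 .
\end{equation}
Let $\nu_j(\ell)$ be the number of bubbles of $\ell$ with $2^j\le U<2^{j+1}$. Suppose that
$\nu_j<N8^{-j}$ for all $j\ge j_0$. Since $\ell$ has at most $N$ bubbles, \eqref{eq:sizes} gives
\begin{equation}
|\ell|\le4^{j_0}N+\sum_{j\ge j_0}4^{j+1}8^{-j}N\le(4^{j_0}+8)N=:C_1N .
\end{equation}
It therefore suffices to bound the mass of $\Omega_N\cap\{\nu_j\ge q\}$ for $j\ge j_0$, where
$q:=\lceil N8^{-j}\rceil$.

A pattern in this set has the form
$\sigma_0\circ\tau_1\circ\sigma_1\circ\dots\circ\tau_q\circ\sigma_q$. Here the $\tau_i$ are bubbles
with $U\ge2^j$, the $\sigma_i$ have extensions $k_i\ge0$ with $\sum_ik_i\le N$, and every cut
follows a thin stretch. Put $\vartheta:=q/N\in[8^{-j},1]$. By \eqref{eq:massN},
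\begin{equation}
\sum_{k_0+\dots+k_q\le N}\ \prod_{i=0}^q\fm(\Omega_{k_i})
\le\ee^{\vartheta N}\Big(\sum_{k\ge0}C(1+k)\,\ee^{-\vartheta k}\Big)^{q+1}
\le\ee^q\big(C\,64^j\big)^{q+1}.
\end{equation}
With \eqref{eq:massconcat} and \eqref{eq:bubble} this yields
\begin{equation}
\fm(\Omega_N\cap\{\nu_j\ge q\})\le\big(C\,64^{2j}\,\ee^{-\delta2^j}\big)^q
\le\ee^{-\delta2^jq/2},\qquad j\ge j_0,
\end{equation}
for a large enough $j_0$ that does not depend on $N$. Moreover,
$2^jq\ge\max\{2^j,N4^{-j}\}\ge\max\{2^j,N^{1/3}\}$. So the sum over $j\ge j_0$ is at most
$C\exp(-\delta N^{1/3}/4)$, which proves \eqref{eq:massfat}.

\medskip\noindent
{\bf 3.} By \eqref{eq:masslow} and \eqref{eq:massfat}, for every large $n$ there is a
$k\in[n/2,n)$ such that $\{\ell\in\Omega_k\colon|\ell|\le C_1k\}$ has mass at least $c$. On this
set $|y_k|\le C_1k$. Hence, for some $z$, the set $A:=\{\ell\in\Omega_{k,z}\colon|\ell|\le C_1k\}$
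satisfies $\|A\|\ge c\,k^{-1}\ee^{pk}$. Since $A\circ(-A)\subset B_{2k}(2C_1k)$, the claim follows
from \eqref{eq:concat} with $N=2k$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorems~\ref{thm:order}--\ref{thm:filament}}
\label{s:order}

Section~\ref{ss:spectral} shows that $T$ is compact when the film pressure is negative. The two
theorems are deduced in Sections~\ref{ss:filament}--\ref{ss:orderproof}.

\subsection{Negative film pressure}
\label{ss:spectral}

We use the theorem of Jentzsch \cite[Section~V.6]{Sch}. For a compact operator on $L^2(\Omega)$
with strictly positive entries, the spectral radius $\varrho$ is a strictly positive and
algebraically simple eigenvalue, it has a strictly positive eigenvector, and the rest of the
spectrum has modulus smaller than $\varrho$.

\begin{lemma}
\label{lem:compact}
Suppose that $\beta\le\beta_c(\alpha)$, $\gamma=F(\alpha,\beta)$ and $p(\alpha,\beta,\gamma)<0$.
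Put $\chi(\ell):=|\ell|$ if $\gamma>0$, and $\chi(\ell):=U(\ell)$ if $\gamma=0$.
\begin{itemize}
\item[(a)] There is an $\eta>0$ such that $\|\{\chi=u\}\|\le C\ee^{-\eta u}$ for all $u\in\N$.
\item[(b)] Near the given point, $T$ is compact and its spectral radius $\varrho$ is analytic. The
variables are $(\alpha,\beta,\gamma)$ if $\gamma>0$, and $\beta$ alone if $\gamma=0$.
\item[(c)] At the given point $\varrho\ge1$, with equality if $\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In both cases $\chi\ge U$, and $w\le\ee^{-s\chi}$ for some $s>0$. By \eqref{eq:sub},
\eqref{eq:Gamma} and \eqref{eq:massN}, for every $\varepsilon>0$,
\begin{equation}
\|\{\chi=u\}\|\le\sum_{N\ge\varepsilon u}C(1+N)\,\ee^{pN}
+\sum_{N<\varepsilon u}\ee^{-su/2}\,\Gamma_{s/2}^N .
\end{equation}
Take $\varepsilon$ small.

(b) Change the indicated variables by complex amounts of total modulus at most $\eta/2$. Since
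$U\le|\ell|$ and $D(\ell,\ell')\le|\ell|+|\ell'|$, the new kernel $K'$ satisfies
\begin{equation}
\label{eq:dom}
|K'(\ell,\ell')|\le K(\ell,\ell')\,\ee^{\eta(\chi(\ell)+\chi(\ell'))/4}.
\end{equation}
By (a) and \eqref{eq:sub}, its block on $\{\chi=u\}\times\{\chi=u'\}$ has norm at most
$C\ee^{-\eta(u+u')/4}$. Each block is a finite matrix. Hence $K'$, and with it $T$, is compact and
holomorphic in operator norm. For real parameters $\varrho$ is a simple and strictly dominant
eigenvalue, and so it is analytic.

(c) For real parameters with $\alpha\ge0$ we have $v(\ell)v(\ell')\le K(\ell,\ell')$, so that
$\|v\|^2\le\|K\|<\infty$. By the theorem of Jentzsch, $\varrho^{-r}\langle v,T^rv\rangle$ has a
limit in $(0,\infty)$. Thus, near the given point, the series \eqref{eq:gen} converges if and only if
$\varrho<1$. If $\gamma=F>0$, then the series converges when $\gamma$ is increased and diverges
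when $\gamma$ is decreased, so $\varrho=1$ by continuity. If $\gamma=0$, then
$\beta=\beta_c(\alpha)$ and the series diverges when $\beta$ is decreased, so $\varrho\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:filament}}
\label{ss:filament}

The configurations, counted by length, have generating function
$\sum_{M\in\N}2^{M-1}[x(1+x)/(1-x)]^M$. Since $\cH\ge0$, it follows that
\begin{equation}
\alpha+\beta+F(\alpha,\beta)\ge\log\tfrac12\big(3+\sqrt{17}\big)>1.27 .
\end{equation}
The function $s\mapsto\Gamma_s$ is decreasing and $\Gamma_{1.22}<1$. So \eqref{eq:pbounds} gives
\begin{equation}
\label{eq:smallalpha}
p(\alpha,\beta,F(\alpha,\beta))<0\qquad\forall\,\alpha\le\tfrac1{20},\ \beta\ge0 .
\end{equation}
In particular, $\cE\cap\{\alpha\le\frac1{20}\}\subset\cF$.

Let $(\alpha,\beta)\in\cF$. By \eqref{eq:dom} and Lemma~\ref{lem:compact}(a), for all parameters
near $(\alpha,\beta,F)$ we have $\|B_N\|\le\sum_{u\ge N}C\ee^{-\eta u/2}$, and hence $p<0$. Since
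$F$ is continuous, $\cF$ is relatively open.

Put $\Lambda:=\log\varrho$. By Lemma~\ref{lem:compact}(c), $\Lambda(\alpha,\beta,F(\alpha,\beta))=0$
on $\cF$. Because $|\ell|\ge1$, we have $\partial_\gamma\Lambda\le-1$. So $F$ is analytic on $\cF$ by
the implicit function theorem.

Finally, put $\kappa:=-1/\partial_\gamma\Lambda(\alpha,\beta,F)\in(0,1]$. Evaluate
$\langle v,T^{r-1}v\rangle$ at $\gamma=F+s$, with $|s|$ small and fixed, and use that
$Z_L=\ee^{FL+o(L)}$. Uniformly in $1\le r\le L$, this gives
\begin{equation}
\bP_L(R_1=r)\le\exp\big(r\Lambda(\alpha,\beta,F+s)+sL+o(L)\big),
\qquad\Lambda(\alpha,\beta,F+s)=-s/\kappa+O(s^2).
\end{equation}
Take $s>0$ for $r\ge(\kappa+\varepsilon)L$ and $s<0$ for $r\le(\kappa-\varepsilon)L$. It follows that
$\bP_L(|R_1/L-\kappa|\ge\varepsilon)$ is exponentially small in $L$. \qed

\subsection{Proof of Theorem~\ref{thm:order}}
\label{ss:orderproof}

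Write $\beta_c=\beta_c(\alpha)$. The limit exists by convexity, and it is at most $1$ because
$\sum_jU(\ell^j)\le L$. We must show that
\begin{equation}
\label{eq:linear}
F(\alpha,\beta_c-\varepsilon)\ge c\,\varepsilon\qquad\forall\,\varepsilon\in(0,\beta_c).
\end{equation}
By Lemma~\ref{lem:stack}, $p(\alpha,\beta_c,0)\le0$. There are two cases.

\medskip\noindent
$\bullet$ \emph{The case $p(\alpha,\beta_c,0)=0$.} By \eqref{eq:smallalpha} we have $\alpha>0$. So
Proposition~\ref{prop:thin} provides arbitrarily large $N$ with $\|B_N(C_1N)\|\ge cN^{-2}$ at
$(\alpha,\beta_c,0)$. Since $U\ge N$, lowering $\beta$ by $\varepsilon$ multiplies this norm by at
least $\ee^{\varepsilon N}$. By \eqref{eq:Flower},
\begin{equation}
F(\alpha,\beta_c-\varepsilon)\ge\frac{\varepsilon N-2\log N-C}{C_1N}.
\end{equation}
Let $N\to\infty$ to get \eqref{eq:linear} with $c=1/C_1$.

\medskip\noindent
$\bullet$ \emph{The case $p(\alpha,\beta_c,0)<0$.} By Lemma~\ref{lem:compact} there is a strictly
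positive $\varphi\in L^2(\Omega)$ with $T\varphi=\varrho\varphi$, where $\varrho\ge1$. Since
$T^*=JTJ$, the vector $J\varphi$ is a left eigenvector. Hence
\begin{equation}
\Pi(\ell,\ell'):=\frac{T(\ell,\ell')\,\varphi(\ell')}{\varrho\,\varphi(\ell)}
\end{equation}
is a strictly positive transition matrix, with invariant probability
$\pi(\ell)\propto\varphi(\ell)\varphi(\tilde\ell)$. By Lemma~\ref{lem:compact}(a) and
\eqref{eq:sub},
\begin{equation}
\pi(U=u)\le C\,\|\ind_{\{U=u\}}\varphi\|^2\le C\,\|\ind_{\{U=u\}}K\|^2\le C\ee^{-\eta u}.
\end{equation}
So $\bar a:=\sum_\ell\pi(\ell)|\ell|$ is finite, by \eqref{eq:sizes}.

Start the Markov chain at $\ell^1=o:=(0)$. By the ergodic theorem and convergence to equilibrium,
the event $\{\ell^r=o,\ \sum_{j\le r}|\ell^j|\le2\bar ar\}$ has probability at least $\pi(o)/2$ for
large $r$. At $\beta_c$, the weight $W$ of a trajectory in this event is $v(o)^2\varrho^{r-1}$ times
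its probability. Lowering $\beta$ by $\varepsilon$ multiplies $W$ by at least $\ee^{\varepsilon r}$.
Thus $\sum_{L\le2\bar ar}Z_L\ge c\,\ee^{\varepsilon r}$ at $\beta_c-\varepsilon$. By \eqref{eq:F},
this gives \eqref{eq:linear} with $c=1/(2\bar a)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm:sheet}}
\label{s:sheet}

Section~\ref{ss:edge} shows that for $\alpha\ge3$ the edge of the film has a positive cost per
unit length. Section~\ref{ss:lower} gives a lower bound on $Z_L$. Section~\ref{ss:sheetproof}
combines the two estimates.

\subsection{The cost of the edge}
\label{ss:edge}

Put $\theta:=\frac1{20}$ and $K_\theta(\ell,\ell'):=K(\ell,\ell')\,\ee^{\theta|N(\ell)-N(\ell')|}$.

\begin{lemma}
\label{lem:small}
Suppose that $\alpha\ge3$, $\beta+\gamma>0$ and $p(\alpha,\beta,\gamma)\le0$. Then
$\|T\|\le\ee^{-\alpha}\|K_\theta\|\le\frac49$.
\end{lemma}

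\begin{proof}
The first inequality is clear. The second takes two steps.

\medskip\noindent
{\bf 1.} For $\sigma,\sigma'\in\Omega_m$ with last columns $I_m,I_m'$, define
\begin{equation}
G_m(\sigma,\sigma'):=\ee^{\beta(|\sigma_m|+|\sigma'_m|)/4}\,K(\sigma,\sigma')\,
\ind_{\{I_m\cap I'_m\ne\emptyset\}} .
\end{equation}
We claim that
\begin{equation}
\label{eq:G}
\|G_m\|\le2\coth^2(\alpha/4)\qquad\forall\,m\in\N .
\end{equation}
Partition $\Omega_m$ into classes according to the value of $(y_{m-1},y_m)$. Let $A$ be a class,
with last stretch $x$. For $\sigma,\tau\in A$ the pattern $\sigma\circ\tilde\tau$ is a bridge, and
$U(\sigma\circ\tilde\tau)=U(\sigma)+U(\tau)-|x|$ by \eqref{eq:Uconcat}. Reversal preserves $D$ on
$A$, because $y_m$ is constant there. Hence
\begin{equation}
\ee^{\beta|x|}\,\|A\|^2\le\|B_{2m}\|\le\ee^{2pm}\le1 .
\end{equation}
This says that the diagonal blocks of $G_m$ have norm at most $1$.

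We can write $G_m=\ee^{-\frac\alpha2|I_m\triangle I_m'|}\,\ind_{\{I_m\cap I'_m\ne\emptyset\}}\,G_m^-$
entrywise, where $G_m^-$ is defined like $G_m$, but without the indicator and with the last column
left out of $D$. The kernel $G_m^-$ is positive semi-definite and has the same diagonal blocks as
$G_m$. So all its blocks have norm at most $1$. The prefactor is constant on each block. For
intersecting intervals, $|I\triangle I'|=|\max I-\max I'|+|\min I-\min I'|$, and each interval
corresponds to at most two classes. The symmetric matrix of block norms of $G_m$ therefore has
row sums at most $2\coth^2(\alpha/4)$. This proves \eqref{eq:G}.

\medskip\noindent
{\bf 2.} Given $\ell,\ell'\in\Omega$, let $m$ be the last index at which their columns intersect.
It exists, since both first columns contain $0$. Write $\ell=\sigma\circ\tau$ and
$\ell'=\sigma'\circ\tau'$, with $\sigma,\sigma'\in\Omega_m$ and $\tau,\tau'$ possibly empty. Then
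\begin{equation}
D(\ell,\ell')=D(\sigma,\sigma')+|\tau|+|\tau'|,\qquad
w(\ell)\le\ee^{\beta|\sigma_m|/2}\,w(\sigma),
\end{equation}
and $|N(\ell)-N(\ell')|\le N(\tau)+N(\tau')$. With $u(\tau):=\ee^{\theta N(\tau)-\alpha|\tau|/2}$, we get
\begin{equation}
K_\theta(\ell,\ell')\le G_m(\sigma,\sigma')\,u(\tau)\,u(\tau').
\end{equation}
Moreover, for $\alpha\ge3$,
\begin{equation}
\label{eq:s}
\sum_{\tau\in\Omega_k}u(\tau)^2=s^{2k},\qquad
s:=\big(\ee^{2\theta-\alpha}\coth(\alpha/2)\big)^{1/2}<\tfrac14 .
\end{equation}
Let $\varphi\ge0$ be in $L^2(\Omega)$, and put
$\psi_m(\sigma):=\sum_\tau u(\tau)\varphi(\sigma\circ\tau)$ for $\sigma\in\Omega_m$. By
Cauchy--Schwarz, $\|\psi_m\|\le\sum_{k\ge0}s^k\|\varphi\ind_{\Omega_{m+k}}\|$. By Young's inequality,
$\sum_m\|\psi_m\|^2\le(1-s)^{-2}\|\varphi\|^2$. Therefore
\begin{equation}
\langle\varphi,K_\theta\varphi\rangle\le\sum_{m\in\N}\langle\psi_m,G_m\psi_m\rangle
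\le\tfrac{32}9\coth^2(\alpha/4)\,\|\varphi\|^2 .
\end{equation}
Since $K_\theta$ is symmetric with non-negative entries, this bounds its norm. It remains to note
that $\ee^{-\alpha}<\frac1{20}$ and $\coth^2(\alpha/4)<\frac52$ for $\alpha\ge3$.
\end{proof}

\subsection{A lower bound on the partition function}
\label{ss:lower}

\begin{lemma}
\label{lem:Zlow}
Suppose that $\alpha>0$ and $p(\alpha,\beta,F)=0$, where $F=F(\alpha,\beta)$. Then
$Z_L\ge\ee^{FL-C\sqrt L\log L}$ for all $L\ge2$.
\end{lemma}

\begin{proof}
Let $L$ be large. Apply Proposition~\ref{prop:thin} with $\gamma=F$ and
$n=\lfloor\sqrt{L/(4C_1)}\rfloor$. Then apply \eqref{eq:stack} with $r=N$ and $a=C_1N$. This gives
an $L'\in[N^2,C_1N^2]\subset[cL,L]$ with
\begin{equation}
Z_{L'}\,\ee^{-FL'}\ge\ee^{-C\sqrt L\log L}.
\end{equation}
Repeat the argument with $L-L'\le(1-c)L$ in place of $L$, until the remaining length is bounded by
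a constant. The claim follows from the super-multiplicativity of $Z_L$, because the errors are
bounded by a geometric series.
\end{proof}

\subsection{Conclusion}
\label{ss:sheetproof}

Let $\alpha\ge3$, $\beta\le\beta_c(\alpha)$ and $\gamma=F=F(\alpha,\beta)$. We know that $p\le0$,
so $\|T\|\le\frac49$ by Lemma~\ref{lem:small}. If $p<0$, then Lemma~\ref{lem:compact}(c) gives
$\varrho\ge1$, a contradiction. Hence $p=0$.

For a configuration with $r$ layers, put $N_j:=N(\ell^j)$, $N_0:=N_{r+1}:=0$ and
\begin{equation}
Y:=r+\sum_{j=0}^r|N_{j+1}-N_j| .
\end{equation}
Layer $j$ ends at the $e_2$-coordinate $\sum_{i\le j}(-1)^{i-1}(N_i-1)$. Grouping the terms in
pairs, we see that this coordinate has modulus at most $Y$. So $R_1\le Y$ and $R_2\le2Y+1$.

The vector $v_\theta(\ell):=v(\ell)\,\ee^{\theta N(\ell)}$ satisfies $v_\theta\le u$, and so
$\|v_\theta\|\le1$ by \eqref{eq:s}. As in \eqref{eq:gen}, Lemma~\ref{lem:small} yields
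\begin{equation}
\begin{aligned}
\sum_{\text{configurations}}W\,\ee^{-FL+\theta Y}
&=\sum_{r\in\N}\ee^{\theta r}\big\langle v_\theta,(\ee^{-\alpha}JK_\theta)^{r-1}v_\theta\big\rangle\\
&\le\sum_{r\in\N}\ee^{\theta r}\big(\tfrac49\big)^{r-1}<\infty .
\end{aligned}
\end{equation}
Together with Lemma~\ref{lem:Zlow} this gives $\bP_L(Y\ge x)\le C\ee^{-\theta x+C\sqrt L\log L}$ for
all $x$, which proves \eqref{eq:sheetup}.

Finally, let $\beta<\beta_c(\alpha)$, so that $F>0$. Since $W\le1$, the configurations of length
$L$ with $M\le\varepsilon L$ have total weight at most
\begin{equation}
\ee^{FL/2}\sum_{M\le\varepsilon L}\Big(2\sum_{x\in\Z}\ee^{-F(1+|x|)/2}\Big)^M .
\end{equation}
For small $\varepsilon$ and large $L$ this is at most $\ee^{3FL/4}=o(Z_L)$. Hence
$\bP_L(M>\varepsilon L)\to1$. Since $M\le R_1R_2$, \eqref{eq:sheetlow} now follows from
\eqref{eq:sheetup}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

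\appendix

\section{Positive definite weights}
\label{app}

The following lemma was used in Section~\ref{ss:pin}. Part (a) is a standard property of positive
definite functions. We write $f(A):=\sum_{y\in A}f(y)$.

\begin{lemma}
\label{lem:pd}
Let $f(y)=\exp(-\sum_kc_k|\lambda_k(y)|)$ on $\Z^d$, with finitely many constants $c_k>0$ and linear
forms $\lambda_k\colon\Z^d\to\Z$. Let $H\subset\Z^d$ be a subgroup with $f(H)<\infty$, and let $\bbP$
be the probability measure $f/f(H)$ on $H$.
\begin{itemize}
\item[(a)] $f(x+H)\le f(H)$ for all $x\in\Z^d$.
\item[(b)] $\bbP(\lambda_k=m)\le\ee^{-c_k|m|}$ for all $k$ and all $m\in\Z$.
\item[(c)] For all linear forms $X_1,\dots,X_q\colon\Z^d\to\Z$,
\begin{equation}
\bbP(X_1=\dots=X_q=0)\ge\prod_{i=1}^q\frac1{\ee\,(1+2\,\bbE|X_i|)} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $m\mapsto\ee^{-c|m|}$ is positive definite on $\Z$, since its Fourier series is a
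Poisson kernel. Hence $f$ is positive definite. Identify $H$ with some $\Z^{d'}$, and let $\Delta$ be
a box in $H$. By Cauchy--Schwarz,
\begin{equation}
\sum_{y,y'\in\Delta}f(x+y-y')\le\sum_{y,y'\in\Delta}f(y-y')\le|\Delta|\,f(H).
\end{equation}
Divide by $|\Delta|$, let $\Delta\uparrow H$ and use Fatou's lemma.

(b) The set $H\cap\{\lambda_k=m\}$ is empty or a coset of $H\cap\{\lambda_k=0\}$. Apply (a) to this
subgroup and to the function $f\ee^{c_k|\lambda_k|}$. This gives
$\bbP(\lambda_k=m)\le\ee^{-c_k|m|}\,\bbP(\lambda_k=0)$.

(c) Put $X:=(X_1,\dots,X_q)$. By (a), applied to the subgroup $H\cap\{X=0\}$, the most likely value
of $X$ is $0$. Hence $-\log\bbP(X=0)$ is at most the Shannon entropy of $X$, which is at most the
sum of the entropies of the $X_i$. Let $\mu:=\bbE|X_i|$. If $\mu=0$, then $X_i$ has entropy $0$, and
if $\mu=\infty$, then there is nothing to prove. Otherwise, comparison with the law proportional to
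$\ee^{-|m|/\mu}$ shows that the entropy of $X_i$ is at most
$1+\log\coth(1/(2\mu))\le1+\log(1+2\mu)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
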